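\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb}

\begin{document}

\begin{center}
{\Large\bf On exact soliton-like and chaotic waves in the non-local\\
hydrodynamic-type system with relaxation and mass force}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

{\bf Abstract} {\footnotesize We prove that the non-local hydrodynamic model of
structured media has exact soliton-like waves for every relaxation time, every
exponent $\nu>-2$ and every Mach number $D\ge2$, provided that the strength of
the mass force is suitably chosen. No small parameter is used. For $\nu\ge-1$,
a supersonic speed can carry a Shilnikov saddle-focus loop, with the
accompanying chaotic waves, if and only if $D<2$. A sharp necessary condition
for the existence of bounded waves is also obtained.}

\section{Introduction}

A solitary wave in an open system exists because the gain and the loss of
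energy balance along its profile. When both are weak, the balance can be found
by perturbing a Hamiltonian loop. When they are not weak, there is no loop to
start from, and the separatrix has to be followed through the whole phase
space. In this article we do so for the model of structured media studied by
Vladimirov, Kutafina and Zorychta \cite{VKZ}.

It is proved in \cite{VKZ} that, without relaxation and mass force, the model
has periodic and soliton-like waves for every exponent $\nu>-2$ and every
supersonic speed. Relaxation and force are then added as terms of order
$\epsilon\ll1$. The system is reduced modulo $O(\epsilon^2)$, and Melnikov's
method is applied at a single parameter point, which has $\nu=0$ and Mach number
$\sqrt2$. No chaos is found there. The authors ask which temporal non-locality
and force would produce transversal intersections, and propose a periodic force
together with a second relaxing process.

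The later studies of this model that we know of deal with planar reductions.
They describe bifurcations and explicit profiles \cite{ShiLi,Chen}, and
stability \cite{VMSS,VS18}. For related models, with another equation of state,
loops of Shilnikov type have been located numerically \cite{VS00,DS}.

Here we keep relaxation and force of finite size and neglect nothing in the
reduction. We obtain solitary waves for {\it all} relaxation times when the Mach
number $D$ is at least $2$. For $\nu=0$ the same holds down to $D=\sqrt2$, which
includes the point examined in \cite{VKZ}. For short relaxation times we cover
all $\nu>-2$ and $D>1$. We also show that one relaxing process and a
time-independent force already produce horseshoes, and hence transversal
homoclinic orbits to periodic waves.

The general scheme is topological shooting, in the tradition of
\cite{Hastings,HT,Leonov}. One of our Lyapunov functions comes from Popov's
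multiplier idea \cite{Popov}. Another is a variant of the quadratic form used in
the oscillation theory of third-order linear equations \cite{Gregus}. The main
work is to show that the separatrix cannot acquire an extra hump as the
parameters change.

Section 2 contains the reduction and the necessary condition. In section 3 we
study the separatrix and establish the shooting principle. In section 4 it is
used to construct the solitary and chaotic waves.

\section{Non-local hydrodynamic-type system and its exact reduction}

With $n=\nu+2>0$ and $\beta,\sigma,\tau>0$, the model of \cite{VKZ} reads
\begin{equation}\label{pde}
u_t+p_x=f(\rho),\qquad \rho_t+\rho^2u_x=0,\qquad
\tau p_t+p=\frac{\beta}{n}\rho^n+\frac{\sigma}{n}(\rho^n)_{xx}.
\end{equation}
Here $u$ is the mass velocity, $p$ the pressure, $\rho$ the density, $x$ the mass
coordinate and $\tau$ the relaxation time. We take $f$ affine in $\rho^n$, which
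for $\nu=0$ is the force used in \cite{VKZ}. It has to vanish at the background
density $R_1$. By scaling we make $\beta=\sigma=R_1=1$, so that
\[
f(\rho)=\kappa(1-\rho^n)/n .
\]
The sound speed is now $1$, and the wave speed $D$ is the Mach number. The
reflection $x\to-x$, $u\to-u$ changes the signs of $D$ and $\kappa$, so we assume
$D>0$.

Let the unknowns depend on $s=Dt-x$, and let a prime denote $d/ds$. We put
\[
w=\rho^n-1,\qquad g(w)=n\left[1-(1+w)^{-1/n}\right],
\]
\[
c=D^2,\qquad \theta=\tau D,\qquad \delta=\theta c,\qquad b=1-\theta\kappa,\qquad
W(w)=bw-cg(w).
\]
The function $g$ is increasing and strictly concave, $g<n$, and $g(w)<w$ for
$w\ne0$. Also $g\to-\infty$ as $w\to-1$.

The second equation of (\ref{pde}) gives $u=Dg/n+const$. Define $G$ by
$np=1+G+cg$. The other two equations become $G'=\kappa w$ and
$w''-\delta g'+W=G$. Thus the traveling waves are described, with no
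approximation, by the system
\begin{equation}\label{ds}
w'=\zeta+\delta g(w),\qquad \zeta'=G-W(w),\qquad G'=\kappa w
\end{equation}
in the half-space $w>-1$. For $\kappa\neq0$ its only critical point is the
origin $O$. Loops homoclinic to $O$ correspond to solitary waves. The
characteristic equation at $O$ is
\begin{equation}\label{char}
\lambda^3-\delta\lambda^2-(c-b)\lambda-\kappa=0 .
\end{equation}

We shall use the notation
\[
Y=w',\quad \eta=G-W,\quad a=g_w=(1+w)^{-1-1/n},\quad \Omega=W_w=b-ca,\quad
\Phi=\int_0^wW\,dw,
\]
in which
\begin{equation}\label{Yeta}
Y'=\delta aY+\eta,\qquad \eta'=\kappa w-\Omega Y,\qquad
Y''=\delta aY'+\delta a_wY^2+\kappa w-\Omega Y .
\end{equation}
Differentiation along (\ref{ds}) gives three identities:
\begin{align}
E&=\tfrac12Y^2+\Phi-Gw, & E'&=\delta aY^2-\kappa w^2,\label{E}\\
V&=wY-\delta\int_0^w wa\,dw-\frac{G^2}{2\kappa}, & V'&=Y^2-wW,\label{V}\\
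Z_\ell&=G-\ell\zeta+\ell^2w, & Z_\ell'+\ell Z_\ell&=\ell\,(\mu_\ell w-\alpha_\ell g).\label{Z}
\end{align}
Here $\kappa\neq0$ in (\ref{V}), while in (\ref{Z}) $\ell>0$ is arbitrary and
\[
\alpha_\ell=c(1-\theta\ell),\qquad \mu_\ell=b+\ell^2+\kappa/\ell .
\]
Note that $-\ell$ is a root of (\ref{char}) exactly when $\alpha_\ell=\mu_\ell$.

One more identity is needed. Put $I=Z_{1/\theta}/(1+\theta^{-2})$ and
$H=G-\theta\kappa I$. Then (\ref{Z}) and (\ref{ds}) yield
\[
w=I+\theta I',\qquad H'=\kappa I,\qquad cg(w)=I''+bI-H .
\]
It follows that the function $L=c\int_0^wg\,dw+Hw-\frac12(I^2+I'^2)$ satisfies
\begin{equation}\label{L}
L'=\theta\left(I''+\tfrac12bI\right)^2+\left(\kappa-\tfrac14\theta b^2\right)I^2 .
\end{equation}

Let us find when bounded waves are possible. If $\kappa=0$, the identity
(\ref{E}) excludes periodic and homoclinic orbits. For $\kappa\ne0$ we have a
non-decreasing function in each of the following cases:
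\begin{itemize}
\item $E$, if $\kappa<0$;
\item $V$, if $\kappa>0$ and $b\le0$;
\item $L$, if $b>0$ and $4\kappa\ge\theta b^2$.
\end{itemize}
The only orbit on which this function is constant is $O$. This is evident in the
first two cases. In the third, $I''=-bI/2$, so $w$ and $g(w)$ are sinusoids of one
frequency, up to an additive constant. Then $g$ is affine on the range of $w$, and
strict concavity forces $w\equiv0$. Consequently an orbit lying in a compact set
tends to $O$ at both ends, the monotone function is constant on it, and the orbit
is $O$ itself.

Conversely, fix $\theta$ and $\kappa$ with $b>0$ and $0<4\kappa<\theta b^2$. The
equation $\theta c(b-c)=\kappa$ has two simple roots $c\in(0,b)$. At each of them
(\ref{char}) has the roots $\delta$ and $\pm i\sqrt{b-c}$, and the complex pair
crosses the imaginary axis with non-zero speed as $c$ varies. The Andronov--Hopf
theorem \cite{GH} then gives periodic orbits. We have proved the following.

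\medskip
{\bf Theorem 1.} {\it If the system (\ref{ds}) has a non-constant periodic or
homoclinic solution, then
\begin{equation}\label{nec}
0<\theta\kappa<1,\qquad 4\kappa<\theta(1-\theta\kappa)^2 .
\end{equation}
For $\kappa\ne0$ this applies to any non-constant solution that stays in a compact
subset of the phase space. The condition is sharp: for every pair $(\theta,\kappa)$
obeying (\ref{nec}), periodic waves exist for some $D$, with $\tau=\theta/D$.}

\section{Qualitative analysis of the reduced system}

From now on the parameters belong to the set
\[
\Pi=\{(D,\tau,\kappa):\ D>1,\ \tau>0,\ \kappa\ge0,\ b>0\}.
\]
The convex function $W$ then has its minimum at some $w_1>0$ and a zero
$w_2>w_1$, and $\Phi$ has a single positive zero $w_3>w_2$. For $\alpha\ge0$ and
$\mu>0$ we write
\[
J(\alpha,\mu)=\sup_{w>-1}\,[\alpha g(w)-\mu w],\qquad J_0=J(c,b)=-W(w_1)>0 .
\]
By convexity,
\begin{equation}\label{Vpos}
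V'\ge Y^2+(J_0/w_1)\,w^2\qquad\text{when } w\le w_1 .
\end{equation}

The equation (\ref{char}) has exactly one positive root $\lambda$, and
$\lambda>\delta$. The other two roots have the sum $\delta-\lambda<0$ and the
product $\kappa/\lambda\ge0$. Let $\Gamma$ be the unstable separatrix that leaves
$O$ along the eigenvector $(1,\lambda-\delta,\kappa/\lambda)$. It depends
continuously on the parameters, up to $\kappa=0$ and $\tau=0$.

Initially $\zeta>0$ on $\Gamma$. As long as this is so,
\[
(Y^2-\delta^2g^2+2\Phi)'=2Y(\delta a\zeta+G)>0 .
\]
Hence $\zeta=Y-\delta g$ cannot vanish while $\Phi\le0$, and
\begin{equation}\label{rise}
Y>\delta g(w)>0\quad\text{until $w$ has reached $w_3$, inclusive.}
\end{equation}
We place $s=0$ at the first passage through $w=w_1$.

The open set $\mathcal N=\{w<0,\ Y<0,\ \eta<0\}$ is forward invariant, by
(\ref{Yeta}). An orbit that is bounded above in $w$ and exists only for a finite
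time must enter $\mathcal N$. Indeed, on such an orbit $G$ is bounded and
$\inf w=-1$, while $W\to+\infty$ as $w\to-1$.

We say that $\Gamma$ has a {\it single hump} if there are $s_+<s_0$ such that
\begin{gather*}
Y>0\ \text{on }(-\infty,s_+),\qquad Y'(s_+)<0,\qquad Y<0\ \text{on }(s_+,s_0],\\
w(s_0)=0,\qquad w<w_1\ \text{for } s\ge s_0 .
\end{gather*}
Let $\mathcal A\subset\Pi$ consist of the points at which $\Gamma$ has a single
hump and enters $\mathcal N$. By (\ref{rise}) and the invariance of $\mathcal N$,
this is a set of open conditions on a compact interval of $s$. So $\mathcal A$ is
open in $\Pi$.

We are going to show that a boundary point of $\mathcal A$ with $\kappa>0$ gives a
homoclinic loop, provided that two conditions hold at it:
\begin{itemize}
\item[(R)] $J(\alpha_\ell,\mu_\ell)\le J_0$ for some $\ell\in(0,1/\theta]$;
\item[(S)] if the first zero of $Y$ on $\Gamma$ is multiple, then $Y\ge0$ on the
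whole of $\Gamma$.
\end{itemize}
Let $\Gamma_k\to\Gamma$ be separatrices corresponding to points of $\mathcal A$.
We proceed in four steps.

{\it Step 1: $w$ has a zero on $\Gamma$.} Regard (\ref{ds}) as a linear system
forced by $g$. Its characteristic polynomial $\lambda^3+b\lambda-\kappa$ has one
positive root $r$ and two roots with negative real parts. While $w\ge0$ we have
$0\le g<n$, so the stable component of the solution is bounded, locally
uniformly in the parameters. The form $G-\kappa w/r$ vanishes on the unstable
eigenvector $(1,r,\kappa/r)$, and is therefore bounded too. So on $\Gamma_k$ we have
$G\le C$ at the first zero of $w$, and hence before it, with $C$ independent of $k$.

Suppose that $w>0$ on all of $\Gamma$. Then $\Gamma$ exists for all $s$ and $G\le C$
on it, so $w$ is integrable. As a limit of unimodal functions, $w$ is eventually
monotone, and so $w\to0$. But then $\zeta'\to G(+\infty)>0$ and $Y\to+\infty$,
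which is absurd.

{\it Step 2: the hump is regular.} Let $s_0$ be the first zero of $w$. On each
$\Gamma_k$ the set $\{w>w_1\}$ is an interval, so $w\le w_1$ on $\Gamma$ for
$s\ge s_0$. Observe that
\begin{equation}\label{up}
\text{an orbit with } w=0,\ Y\ge0,\ G>0\ \text{subsequently rises above } w_1 .
\end{equation}
This is because $Y'=\delta aY+G-W>0$ as long as $Y\ge0$ and $0\le w\le w_2$. Since
$G(s_0)>0$, we get $Y(s_0)<0$.

Passing to a subsequence, we find $s_+<s_0$ with $Y\ge0$ before $s_+$ and $Y\le0$
on $[s_+,s_0]$. At a multiple zero of $Y$ with $w>0$, (\ref{Yeta}) gives
$Y''=\kappa w>0$. So there are no such zeros in $[s_+,s_0)$. A zero before $s_+$
would be multiple, and is excluded by (S).

{\it Step 3: there is no second hump.} From (\ref{Z}) and (R),
\[
Z_\ell\ge-J(\alpha_\ell,\mu_\ell)\ge-J_0\qquad\text{on }\Gamma .
\]
Suppose that $w=w_1$ at some moment after $s_0$. This is a local maximum of $w$, so
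$Y=0$ and $Y'=G+J_0\le0$ there. At the last preceding zero of $w$ we then have
$G<-J_0$ and $\zeta=Y\ge0$. Hence $Z_\ell<-J_0$, a contradiction. Thus $\Gamma$ has
a single hump.

{\it Step 4: $\Gamma$ returns to $O$.} A boundary point does not belong to
$\mathcal A$. So $\Gamma$ avoids $\mathcal N$ and exists for all $s$. By
(\ref{Vpos}), $V$ increases for $s\ge s_0$. If it became positive, then $wY\ge V$
would make $w^2$ unbounded. So $V\le0$, and $w,Y\in L^2(s_0,\infty)$. This gives
$w\to0$. Next, $\zeta=Y-\delta g$ and $\zeta''=\kappa w-\Omega Y$ belong to $L^2$.
Therefore $\zeta\to0$, $\zeta'\to0$ and $G=\zeta'+W\to0$.

If (\ref{char}) has a negative root $-\ell$, we can say more. In this case
$\alpha_\ell=\mu_\ell>0$, so $\ell<1/\theta$ and (R) holds with
$J(\alpha_\ell,\mu_\ell)=0$. Moreover, $Z_\ell>0$ by (\ref{Z}). A return of $w$ to
zero would then have $G>\ell Y\ge0$, which is impossible by (\ref{up}). We
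summarize.

\medskip
{\bf Lemma 1.} {\it At a boundary point of $\mathcal A$ in $\Pi$ where $\kappa>0$
and (R), (S) hold, $\Gamma$ is a homoclinic loop with a single hump. If
(\ref{char}) has a negative root, then (R) holds automatically, and $w<0$ for
$s>s_0$.}
\medskip

Let us verify (R), assuming that $0<4\kappa\le\theta b^2$. Put
$k=\theta\kappa=1-b$, so that $\theta^{-2}\le b^2/(4k)$, and choose
$\ell=k/[\theta(1+k)]$. Then $\alpha_\ell=c/(1+k)$ and $\mu_\ell=2+\ell^2$, whence
\begin{equation}\label{mu}
(1+k)\mu_\ell\le2+2k+\tfrac14b<4 .
\end{equation}
For $c\ge4$ this gives $\mu_\ell<\alpha_\ell$. The opposite inequality holds for
small $\ell$ and for $\ell=1/\theta$. So (\ref{char}) has two distinct negative
roots.

Now let $c\ge2$. If $\mu_\ell\le\alpha_\ell$, there is again a negative root.
Suppose that $\mu_\ell>\alpha_\ell$. Computing the supremum, we find for $\alpha>0$
\begin{equation}\label{j}
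J(\alpha,\mu)=\alpha\,j(\mu/\alpha),\qquad j(t)=n+t-(n+1)t^{1/(n+1)} .
\end{equation}
Here $j(1)=j_t(1)=0$, and $j_{tt}$ is decreasing. With $C_0=j_{tt}(1)/2$ it follows
that
\[
J(\alpha_\ell,\mu_\ell)\le C_0\frac{(\mu_\ell-\alpha_\ell)^2}{\alpha_\ell},\qquad
J_0\ge C_0\frac{(c-b)^2}{c}.
\]
By (\ref{mu}), $0<(1+k)\mu_\ell-c\le2k+b/4\le1+k\le c-b$. So the first bound does
not exceed the second. This proves

\medskip
{\bf Lemma 2.} {\it Let $0<4\kappa\le\theta b^2$ and $b>0$. If $c\ge2$, then (R)
holds. If $c\ge4$, then the roots of (\ref{char}) are real and distinct.}
\medskip

The condition (S) is more delicate. Let $\kappa>0$. Rescaling $s$, $\zeta$ and $G$
replaces $(b,c,\delta,\kappa)$ by $(1,c/b,\delta b^{-1/2},\kappa b^{-3/2})$. So in
the rest of this section we take $b=1$ and treat $\delta,\kappa>0$ as arbitrary.
The index $3$ marks values at $w=w_3$. We first show that (S) follows from the
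inequality
\begin{equation}\label{C}
wa\,\Omega^2\le g_3\Omega_3\,(\Omega-w\Omega_w)\qquad\text{for all } w\ge w_3 ,
\end{equation}
which involves neither $\delta$ nor $\kappa$.

Suppose that the first zero $\bar s$ of $Y$ is multiple, and let
$\bar w=w(\bar s)$. By (\ref{rise}), $\bar w>w_3$. Consider the arc from the passage
through $w_3$ to $\bar s$, and let $Y$ attain its maximum on this arc at $s_1$. Since
$Y$ is analytic and $Y'(\bar s)=0$, there is $s_2\le\bar s$ with $Y'<0$ on
$(s_1,s_2)$ and $Y'(s_2)=0$. On this interval (\ref{Yeta}) gives
$Y''\le\kappa\bar w-\Omega_3Y$. We multiply by $Y'$ and integrate:
\[
0\ge-\tfrac12Y'(s_1)^2\ge\bigl(Y(s_1)-Y(s_2)\bigr)
\left[\tfrac12\Omega_3\bigl(Y(s_1)+Y(s_2)\bigr)-\kappa\bar w\right].
\]
Hence $\Omega_3Y(s_1)\le2\kappa\bar w$. Together with (\ref{rise}) this shows that
the force cannot be weak:
\begin{equation}\label{klow}
2\kappa\bar w>\delta g_3\Omega_3 .
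\end{equation}

Next we follow the orbit beyond $\bar s$ by means of the function
\[
F=\tfrac12\eta^2+\tfrac12\Omega Y^2-\kappa wY,\qquad
F'=\delta aY(\Omega Y-\kappa w)+\tfrac12\Omega_wY^3-\kappa Y^2 .
\]
Wherever $w\ge\bar w$ and $0<\Omega Y\le2\kappa w$, the inequalities (\ref{klow}) and
(\ref{C}) give
\[
F'\le Y^2\left[\tfrac12\delta a\Omega-\kappa\left(1-\frac{w\Omega_w}{\Omega}\right)\right]
<\frac{\delta Y^2}{2w\Omega}\left[wa\Omega^2-g_3\Omega_3(\Omega-w\Omega_w)\right]\le0 .
\]
Now $F(\bar s)=0$, and $Y$ is small and positive just after $\bar s$. So $F$ becomes
negative. While $F<0$ we have $0<\Omega Y<2\kappa w$, so that $w$ increases and $F$
decreases. Thus $F<0$ and $Y>0$ for all $s>\bar s$, which is (S).

It remains to check (\ref{C}). Put $m=1/n$, $\chi=ca=1-\Omega$ and
$\gamma=w_3a_3/g_3$. Note that $w\Omega_w=(1+m)\chi w/(1+w)$.

{\it The case $c\ge4$, $m\le1$.} Let $Q=1/a_3$. Since $1/a$ is convex,
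$1/a(tw_3)\le1+t(Q-1)$ for $t\in[0,1]$. The equality $\Phi(w_3)=0$ then gives
\[
\frac12=c\int_0^1(1-t)\,a(tw_3)\,dt\ge c\,h(Q),\qquad
h(Q)=\int_0^1\frac{(1-t)\,dt}{1+t(Q-1)} .
\]
The function $h$ decreases, $Qh$ increases, and $h(17)=(17\ln17-16)/256>1/8$.
Therefore $Q>17$ and $\chi_3=c/Q<4/17$.

For $w\ge w_3$ we have $\chi\le\chi_3$, $w\Omega_w<2\chi$ and $wa<(1+w_3)^{-m}$. As
$(1-\chi)^2/(1-3\chi)$ increases with $\chi$,
\[
\frac{\Omega^2}{\Omega-w\Omega_w}\le\frac{(1-\chi_3)^2}{1-3\chi_3}\le\frac{13}{5}\,\Omega_3 .
\]
So it suffices to show that $g_3(1+w_3)^m\ge13/5$. With $t=m/(1+m)\in(0,1/2]$,
\[
g_3(1+w_3)^m=\frac{Q^t-1}{m}>\frac{17^t-1}{m}\ge(1-t)\,17^{t/2}\ln17\ge\ln17>\frac{13}{5}.
\]
Here we used $e^z-1\ge ze^{z/2}$, and the fact that the log-concave function
$(1-t)17^{t/2}$ is at least $1$ at $t=0$ and at $t=1/2$.

{\it The case $c\ge4$, $m\ge1$.} Let $v=mw_3$. Bernoulli's inequality gives
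$g(w)\ge w/(1+mw)$ for $w\ge0$. So $\Phi(w_3)=0$ implies $v^2\ge8[v-\ln(1+v)]$, and
hence $v>5$. In particular $wa$ and $w\Omega_w$ decrease for $w\ge w_3$, and
(\ref{C}) will follow from
\begin{equation}\label{gam}
\gamma\le\Omega_3-w_3\Omega_w(w_3).
\end{equation}
Since $W(w_3)>0$, we have $\chi_3<\gamma$. Thus (\ref{gam}) holds if
$\gamma(2+T)\le1$, where $T=(1+m)w_3/(1+w_3)$. Explicitly,
\[
\gamma(2+T)=\frac{v\,(2+v+3w_3)}{(1+w_3)^{m+2}-(1+w_3)^2}.
\]
By Taylor's formula of third order, the denominator is at least
\[
v\left[1+\frac{v+3w_3}{2}+\frac{(v+2w_3)(v+w_3)}{6}\right]
\ge v\left[1+\frac43(v+3w_3)\right]\ge v\,(2+v+3w_3),
\]
as required.

{\it The case $c\ge2$, $n=2$.} With $\rho=\sqrt{1+w}$ we have
$\Phi=(\rho-1)^2[(\rho+1)^2/2-2c]$, so $\rho_3=2\sqrt c-1\ge2\sqrt2-1$. The quantities
\[
\chi_3=\frac{(\rho_3+1)^2}{4\rho_3^3},\qquad
w_3\Omega_w(w_3)=\frac{3(\rho_3+1)^3(\rho_3-1)}{8\rho_3^5},\qquad
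\gamma=\frac{\rho_3+1}{2\rho_3^2}
\]
decrease with $\rho_3$ in this range. They are less than $0.33$, $0.345$ and $0.43$,
respectively. As $w_3>2$, the functions $wa$ and $w\Omega_w$ decrease for $w\ge w_3$.
For $0.67\le\Omega\le1$ we have $\Omega^2<1.55\,(\Omega-0.345)$, by convexity and
inspection of the end points. Since $0.43\cdot1.55<0.67<\Omega_3$, we obtain
(\ref{C}).

Returning to the original $b$, we arrive at

\medskip
{\bf Lemma 3.} {\it Let $\kappa>0$. The condition (S) holds if $c\ge4b$. For $n=2$
it holds if $c\ge2b$.}

\section{Homoclinic solutions and chaotic waves}

To apply Lemma 1 we need points inside and outside $\mathcal A$.

Every point with $\kappa=0$ lies in $\mathcal A$. Indeed, then $G\equiv0$ on
$\Gamma$. If $Y$ stayed positive, we would eventually have $\zeta'\le-W(w_3)<0$, and
$Y<\zeta+\delta n$ would become negative. At the first zero $s_+$ of $Y$ we have
$w>w_3$, so $Y'=-W<0$. After that (\ref{E}) gives
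$Y^2/2\ge\Phi(w(s_+))-\Phi(w)>0$ for $0\le w<w(s_+)$. Hence $\Gamma$ crosses $w=0$
with $Y<0$ and immediately enters $\mathcal N$.

No point with $4\kappa=\theta b^2$ lies in $\mathcal A$. By (\ref{L}), the function
$L$ is non-decreasing along $\Gamma$ and starts from zero. It cannot vanish on a
half-line, since $I$ would then be a sinusoid tending to zero, and $w$ would vanish.
So $L>0$ on $\Gamma$. But $L\le0$ on the plane $w=0$, so $\Gamma$ never reaches this
plane. For given $D$ and $\tau$, we denote by $\kappa_H$ the root of
$4\kappa=\theta b^2$ in $(0,1/\theta)$.

Now take a path in $\Pi$ from a point of $\mathcal A$ to a point with
$\kappa=\kappa_H$, and suppose that (R) and (S) hold on it wherever $\kappa>0$. By
Lemma 1, its first point outside $\mathcal A$ gives a solitary wave. We use three
such paths, each with fixed $D$ and $\tau$.

{\it (a) Arbitrary $\tau$.} Let $c\ge4$, or let $n=2$ and $c\ge2$. Lemmas 2 and 3
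apply on the whole segment $0<\kappa\le\kappa_H$, and the wave exists.

{\it (b) Small $\tau$.} Fix any $c>1$. On the same segment $\kappa<\theta/4$ is small.
At $\tau=\kappa=0$ the separatrix is the Hamiltonian loop $w_0(s)$ of the equation
$w''+w-cg(w)=0$, found in \cite{VKZ}. Its maximum is non-degenerate, so for small
$\tau$ the first zero of $Y$ is simple, and (S) holds. For a fixed $\ell$ with
$1+\ell^2<c$ we have $\mu_\ell<\alpha_\ell$ when $\tau$ is small. So (\ref{char}) has a
negative root, and (R) holds. The wave therefore exists.

The corresponding force can be found from (\ref{E}), which on a loop gives
$\delta\int aY^2ds=\kappa\int w^2ds$. We may pass to the limit $\tau\to0$ in both
integrals. Indeed, on $|s|\le S$ the convergence to $w_0$ is uniform, and for large
$S$ (\ref{Vpos}) gives
\[
\int_{|s|>S}\left[Y^2+(J_0/w_1)w^2\right]ds\le V(-S)-V(S).
\]
Since $G(\pm S)=O(\kappa)$, the right-hand side tends to
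$w_0w_0'(-S)-w_0w_0'(S)$, which is arbitrarily small for large $S$. The same bound
makes $w$ uniformly small on the tails, so $a$ is bounded there. Consequently,
\begin{equation}\label{mel}
\lim_{\tau\to0}\frac{\kappa}{\tau}=
D^3\,\frac{\int a(w_0)\,w_0'^2\,ds}{\int w_0^2\,ds}.
\end{equation}

{\it (c) Large $\tau$.} Let $1<c<4$, and assume that $c\ge2$ or $nc>1$. We fix
$b_0>0$ with $b_0\le\min(c/4,\,1-c/4)$. If $nc>1$, we also require $J(c,b_0)>1$; this
is possible because $J(c,b)\to nc$ as $b\to0$, by (\ref{j}). The path is the segment
$(1-b_0)/\theta\le\kappa\le\kappa_H$, which is non-empty for large $\theta$. On it
$b\le b_0$, so (S) holds by Lemma 3. For $c\ge2$, (R) holds by Lemma 2. For $nc>1$ it
holds with $\ell=1/\theta$, since for large $\theta$
\[
J(\alpha_{1/\theta},\mu_{1/\theta})=1+\theta^{-2}\le J(c,b_0)\le J_0 .
\]

We must show that the starting point $b=b_0$ lies in $\mathcal A$ for large $\theta$.
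There $\kappa\to0$ and $\delta\to\infty$, while $W$ is fixed. For $s\le0$,
(\ref{rise}) gives $\int_{-\infty}^sw\,ds\le Cw/\delta$, so $\zeta(0)$ and $G(0)$ are
$O(1/\delta)$. The variables $(\hat w,\hat\zeta,\hat G)=(w,\zeta,G)/\delta$ thus tend
to zero at $s=0$, and they obey
\[
\hat w'=\hat\zeta+g,\qquad \hat\zeta'=\hat G-b_0\hat w+g/\theta,\qquad
\hat G'=\kappa\hat w,\qquad g=g(\delta\hat w).
\]
While $w\ge w_1$ we have $g(w_1)\le g<n$. So on a short interval $[0,\varepsilon]$,
independent of $\theta$, we have $\hat w'\ge g(w_1)/2$. Wherever $\hat w$ is bounded
away from zero, $g\to n$ and $\delta a=O(\delta^{-1/n})\to0$. With
$\omega=\sqrt{b_0}$, Gronwall's inequality now gives
\[
\hat w\to\frac n\omega\sin\omega s,\qquad \hat\zeta\to n(\cos\omega s-1),\qquad
\hat G\to0
\]
uniformly on $[0,5\pi/(6\omega)]$. By (\ref{Yeta}), $Y/\delta\to n\cos\omega s$ in $C^1$
on $[\varepsilon,5\pi/(6\omega)]$. So far $Y$ has exactly one zero, and it is simple.

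At the right end of this interval $\hat\zeta<-3n/2$. Afterwards, on any bounded
interval on which $w$ decreases, $\hat\zeta'\le\hat G+J_0/\delta\le o(1)$. Hence
$\hat w'<\hat\zeta+n<-n/4$, and $w$ falls monotonically to $-1$ in a bounded time.
Therefore $\Gamma$ has a single hump and enters $\mathcal N$, as claimed.

The three constructions give the main result.

\medskip
{\bf Theorem 2.} {\it Let $\nu>-2$, $D>1$ and $\tau>0$. In each of the following
cases there is $\kappa>0$ for which the system (\ref{pde}) has an exact solitary
wave of speed $D$ with a single hump of compression:
\begin{itemize}
\item[(a)] $\tau$ is arbitrary, and either $D\ge2$, or $\nu=0$ and $D\ge\sqrt2$;
\item[(b)] $\tau\le\tau_0(\nu,D)$, where $\tau_0>0$; the force then obeys (\ref{mel});
\item[(c)] $\tau\ge\tau_1(\nu,D)$, where $\tau_1<\infty$, and either $D\ge\sqrt2$ or
$(\nu+2)D^2>1$.
\end{itemize}
For $D\ge2$, and in the case (b), $\rho-1$ changes sign exactly once: the hump is
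followed by a tail of rarefaction.}
\medskip

We can also keep the medium fixed and look for the speed. Let $D_0\ge2$ and
$\tau>0$. For all small $\kappa>0$ the point $(D_0,\tau,\kappa)$ lies in $\mathcal A$
and obeys (\ref{nec}). Increase $D$ until $4\kappa=\theta b^2$ for the first time.
Lemmas 2 and 3 apply on this path, and we get

\medskip
{\bf Corollary.} {\it For any $\nu>-2$, $\tau>0$ and $D_0\ge2$, every sufficiently
small $\kappa>0$ admits a solitary wave with a speed $D>D_0$.}
\medskip

Let us turn to chaos. We use Shilnikov's theorem \cite{Sh65,Sh70} (see also
\cite{Tresser,Wig}) in the following form. Suppose that an analytic vector field in
three dimensions has a loop homoclinic to a critical point with eigenvalues
$\lambda$ and $-\varrho\pm i\omega$, where $\omega\ne0$ and $0<\varrho<\lambda$. Then
every neighborhood of the loop contains a suspended horseshoe, that is, a compact
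hyperbolic invariant set whose return map is conjugate to the full shift on two
symbols.

Consider the loop constructed in (c). A negative root $-\ell$ of (\ref{char}) would
satisfy $\mu_\ell=\alpha_\ell$. Multiplying this equality by $\theta\ell$, we would get
\[
\theta\kappa<\theta\ell\,\mu_\ell=c\,\theta\ell(1-\theta\ell)\le c/4 .
\]
But $\theta\kappa\ge1-b_0\ge c/4$ on the path. So $O$ is a saddle-focus. The sum of the
roots of (\ref{char}) is $\lambda-2\varrho=\delta>0$, so Shilnikov's inequality holds
automatically. The horseshoe is hyperbolic, and therefore survives small changes of
$(D,\tau,\kappa)$.

On the other hand, for $D\ge2$ any loop obeys (\ref{nec}). By Lemma 2 its critical
point is then a saddle with real eigenvalues. We state the outcome.

\medskip
{\bf Theorem 3.} {\it Let $1<D<2$, and let $D\ge\sqrt2$ or $(\nu+2)D^2>1$. For every
sufficiently large $\tau$ there is $\kappa>0$ such that the system (\ref{ds}) has a
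Shilnikov saddle-focus loop. For all parameters close to $(D,\tau,\kappa)$, the system
(\ref{pde}) then has infinitely many periodic waves, transversal homoclinic orbits to
them, and uncountably many aperiodic waves. In all these waves the density is bounded
and bounded away from zero.

For $D\ge2$ there are no saddle-focus loops, whatever $\nu>-2$, $\tau>0$ and $\kappa$.
In particular, for $\nu\ge-1$ a supersonic speed $D$ carries a Shilnikov loop for some
$\tau$ and $\kappa$ if and only if $D<2$.}

\section{Concluding remarks}

The soliton-like waves of \cite{VKZ} are not confined to the nearly Hamiltonian regime.
For Mach numbers $D\ge2$, a suitable mass force balances relaxation of any duration,
and the resulting wave is an exact solution of the model. The formula (\ref{mel}) gives
the leading-order balance for true traveling waves, at every exponent and every
supersonic speed. Below Mach number $2$, slow relaxation makes the tail oscillate and
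creates horseshoes. So the transversal intersections asked about in \cite{VKZ} occur,
for the invariant manifolds of periodic waves, without a second relaxing process or a
periodic force.

Some questions remain. For $1<D<2$ we have covered the intermediate relaxation times
only when $\nu=0$ and $D\ge\sqrt2$. Elsewhere it would be enough to verify (R) and (S)
on the segment $0<\kappa\le\kappa_H$. We do not know whether $\kappa$ is unique, or
whether chaos of another origin occurs for $D\ge2$. Finally, our results concern
existence only, and the chaos is that of the wave profile. No stability in time is
claimed; for $\sigma>0$ the background is unstable already when $\tau=\kappa=0$
\cite{VMSS}.

\end{document}
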